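\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BS}{\mathrm{BS}}

\title{Virtual abelian splittings are not preserved by quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papasoglu asked whether splittings over $\Z^n$ are invariant under quasi-isometry. We show that they are not, even if one passes to finite-index subgroups and rules out splittings over smaller subgroups. For every $n\geq 2$, we construct quasi-isometric groups $G$ and $L$ with finite classifying spaces such that: (1) $G$ splits over $\Z^n$; (2) $L$ does not virtually split over any abelian subgroup, nor over any virtually nilpotent subgroup if $n\geq 3$; and (3) neither group virtually splits over a subgroup of cohomological dimension $<n$. We also prove that $\BS(3,5)$ does not virtually split over a virtually $\Z^2$ subgroup, although it is quasi-isometric to a group that splits over $\Z^2$.
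\end{abstract}

\tableofcontents

\section{Introduction}

A group \emph{splits} over a subgroup $E$ if it is an HNN extension over $E$ or an amalgamated product $P_1\ast_E P_2$ with $P_1\neq E\neq P_2$. It \emph{virtually splits} over $E$ if one of its finite-index subgroups splits over $E$. The edge group of a splitting cuts the Cayley graph into several large pieces, and a recurring theme in geometric group theory is to recover the splitting from this geometric information. Stallings' theorem \cite{Sta} does so for finite edge groups. Two-ended edge groups were treated by Bowditch \cite{Bow} for hyperbolic groups, and then by Papasoglu \cite{Pap05}, who proved that splitting over a two-ended subgroup is preserved by quasi-isometries among finitely presented one-ended groups that are not commensurable to surface groups. The next case is the subject of a question of Papasoglu, recorded in the problem list \cite{Kap}:
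\begin{description}
\item[(Abelian Splitting Problem)] Are splittings over $\Z^2$, or more generally over $\Z^n$, invariant under quasi-isometry?
\end{description}

Two precautions are suggested by the case $n=1$. First, a cocompact triangle group does not split, although its surface subgroups of finite index split over $\Z$. So the best one can hope for is a \emph{virtual} splitting. Second, Papasoglu's theorem concerns one-ended groups, so one should exclude splittings over subgroups smaller than $\Z^n$. Following Margolis \cite{Mar}, the natural substitute for one-endedness is $(n-1)$-acyclicity at infinity. For a group $G$ with a finite classifying space, this amounts to
\begin{equation}\tag{$A_n$}
\HH^i(G;\F G)=0 \quad\text{for every } i\leq n,
\end{equation}
where $\F$ denotes the field with two elements.

Many positive results are known. Splittings are preserved by quasi-isometries for Haken $3$-manifolds \cite{KL}, and for large classes of graphs of coarse Poincar\'e duality groups \cite{Pap07,MSW}. Margolis \cite{Mar} proved that, if a group of type $FP_{n+1}$ is $(n-1)$-acyclic at infinity and is coarsely separated into \emph{three} deep components by a virtually $\Z^n$ subgroup, then every group quasi-isometric to it splits over a virtually $\Z^n$ subgroup. Among right-angled Artin groups, Bensaid, Genevois and Tessera showed that splitting over an abelian subgroup is a quasi-isometry invariant \cite{BGTa}. Improving on work of Zaremsky \cite{Zar}, they also showed that such a group splits over $\Z^n$ if and only if it virtually does, if and only if it contains a coarsely separating copy of $\Z^n$ \cite{BGTb}.

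Our main result answers the Abelian Splitting Problem negatively, with both precautions in force.

\begin{thm}\label{thm:Main}
For every $n\geq 2$, there exist two quasi-isometric groups $G$ and $L$ of type $F$ such that:
\begin{itemize}
\item[(i)] $G$ splits as an amalgamated product over $\Z^n$;
\item[(ii)] $L$ does not virtually split over any abelian subgroup;
\item[(iii)] if $n\geq 3$, every subgroup over which $L$ virtually splits contains a finitely generated subgroup of exponential growth;
\item[(iv)] $G$ and $L$ satisfy $(A_n)$, and neither of them virtually splits over a subgroup of cohomological dimension $<n$.
\end{itemize}
\end{thm}

Here, a group is of \emph{type $F$} if it has a finite classifying space; it is then finitely presented and torsion-free. By (iii), virtually splitting over a virtually abelian subgroup is not a quasi-isometry invariant of finitely presented groups, and neither is virtually splitting over a virtually nilpotent subgroup. By (iii) and (iv), when $n\geq 3$, three deep components cannot be replaced with two in Margolis' theorem, even if one only asks for a virtual splitting.

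Together with the theorems of Stallings and Papasoglu and the quasi-isometric rigidity of surface groups, Theorem~\ref{thm:Main} gives a complete list of the ranks for which invariance holds:

\begin{cor}
Among torsion-free finitely presented groups, the property of virtually splitting over $\Z^n$ but over no $\Z^k$ with $k<n$ is preserved by quasi-isometries if and only if $n\leq 1$.
\end{cor}

The examples also show that the criterion of \cite{BGTb} does not extend to arbitrary groups. Recall that a subgroup is \emph{coarsely separating} if, in a Cayley graph, the complement of one of its neighbourhoods has at least two components that reach arbitrarily far from it.

\begin{cor}\label{cor:Sep}
For every $n\geq 2$, there exists a group of type $F$ satisfying $(A_n)$ which contains a coarsely separating copy of $\Z^n$ but does not virtually split over any abelian subgroup.
\end{cor}

For $n=2$, our group $L$ splits over the Klein bottle group, which is virtually $\Z^2$. If we allow splittings over $\Z$, then this can be avoided too, with a classical example.

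\begin{thm}\label{thm:BS}
The group $\BS(3,5)=\langle a,t\mid ta^3t^{-1}=a^5\rangle$ is quasi-isometric to a group that splits over $\Z^2$, but it does not virtually split over any virtually $\Z^2$ subgroup.
\end{thm}

Let us describe the construction behind Theorem~\ref{thm:Main}. We start from an aspherical $(n+1)$-manifold $N$ whose fundamental group has no splitting relative to the boundary, but which has a double cover containing an embedded essential $n$-torus. We then cap off the boundary of $N$ in two ways. With the first caps, the double cover extends, and the torus yields a splitting. With the second caps, no finite cover survives. The two kinds of caps differ only by the twisting of a central extension, and an observation of Gersten \cite{Ger} makes them quasi-isometric.

One variant of the problem is not settled here. The group $L$ splits over a polycyclic group of Hirsch length $n$, as one expects from the algebraic torus theorem \cite{DS}. We do not know whether the least Hirsch length of a virtually polycyclic subgroup over which a finitely presented group virtually splits is a quasi-isometry invariant.

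\section{Actions on trees}

In this section, we collect the obstructions to splittings that we need. They are standard, and we include the short proofs. Groups act on simplicial trees without inversions. A splitting over $E$ provides an action on a tree with no global fixed vertex and with a single orbit of edges, whose stabilisers are the conjugates of $E$.

\begin{prop}\label{prop:Cohom}
Let $G$ be a group of type $F$ satisfying $(A_n)$. Then every finite-index subgroup of $G$ satisfies $(A_n)$, and $G$ does not virtually split over a subgroup of cohomological dimension $<n$.
\end{prop}

\begin{proof}
If $G_0\leq G$ has finite index, then $\HH^\ast(G_0;\F G_0)\simeq\HH^\ast(G;\F G)$ by Shapiro's lemma. This proves the first assertion. It remains to show that $G$ itself does not split over a subgroup $E$ of cohomological dimension $k<n$.

Because $G$ is of type $F$, its cohomology commutes with direct sums. So $\HH^i(G;P)=0$ for every $i\leq n$ and every projective $\F G$-module $P$. Inducing a projective resolution of the trivial $\F E$-module, we get a projective resolution
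$$0\to P_k\to\cdots\to P_0\to\F[G/E]\to 0.$$
Set $Z_0:=\F[G/E]$ and $Z_{j+1}:=\ker(P_j\to Z_j)$, so that $Z_k\simeq P_k$. For $j<k$, we have $\HH^{j+1}(G;P_j)=0$, so $\HH^{j+1}(G;Z_j)$ embeds into $\HH^{j+2}(G;Z_{j+1})$. Hence $\HH^1(G;\F[G/E])$ embeds into $\HH^{k+1}(G;P_k)=0$.

Now assume that $G$ splits over $E$, and fix a vertex $o$ of the Bass--Serre tree. The edge-set of the tree is $G/E$, and the map $b$ sending $g$ to the sum of the edges of $[o,go]$ is a cocycle with values in $\F[G/E]$. By the previous paragraph, there exists $\xi\in\F[G/E]$ such that $b(g)=g\xi-\xi$ for every $g$. Then $d(o,go)\leq 2|\mathrm{supp}(\xi)|$ for every $g$, so $G$ fixes a vertex, a contradiction.
\end{proof}

\begin{lemma}[{\cite[I.6.5, Corollary 2]{Ser}}]\label{lem:Serre}
Let a group generated by $g_1,\ldots,g_m$ act on a tree. If all the elements $g_i$ and $g_ig_j$ are elliptic, then the group fixes a vertex.
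\end{lemma}

\begin{lemma}\label{lem:Product}
Let $P$ and $Q$ be finitely generated groups that contain non-abelian free subgroups. If $P\times Q$ acts on a tree and no edge-stabiliser contains a non-abelian free subgroup, then $P\times Q$ fixes a vertex.
\end{lemma}

\begin{proof}
If some element of $P$ is hyperbolic, then $Q$ acts on its axis by translations, so $[Q,Q]$ fixes an edge. This is impossible, since $[Q,Q]$ contains a non-abelian free subgroup. By Lemma~\ref{lem:Serre}, $P$ fixes a vertex. This vertex is unique because $P$ fixes no edge, so it is also fixed by $Q$.
\end{proof}

\section{Twisted central extensions}

Our quasi-isometries will be assembled from bijections that respect the cosets of some subgroups, in the following sense.

\begin{definition}
Let $P$ and $P'$ be finitely generated groups, each endowed with a given embedding of a group $C$. A \emph{$C$-equivalence} is a bi-Lipschitz bijection $f:P'\to P$ such that $f(1)=1$ and $f(gc)=f(g)c$ for all $g\in P'$ and $c\in C$.
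\end{definition}

A $C$-equivalence restricts to the identity on $C$, and it is a $D$-equivalence for every $D\leq C$. The goal of the section is to construct the following pair of groups.

\begin{prop}\label{prop:Twist}
There exist two groups $U$ and $U'$ of type $F$, both containing an infinite cyclic group $\langle u\rangle$, such that:
\begin{itemize}
\item $U$ has no non-trivial finite quotient and contains a non-abelian free subgroup;
\item $U'$ retracts onto $\langle u\rangle$;
\item there exists a $\langle u\rangle$-equivalence $U'\to U$.
\end{itemize}
\end{prop}

This is an instance of Gersten's observation \cite{Ger} that a central extension with bounded Euler class is quasi-isometric to a direct product; see \cite{NR,FFG} for further developments. We give an explicit construction, based on two lemmas. The first one is an elementary version of the trees of quasi-isometries used in \cite{BN,CM}.

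\begin{lemma}\label{lem:Glue}
For $i=1,2$, let $f_i:P_i'\to P_i$ be a $C$-equivalence. There exists a $C$-equivalence
$$f:P_1'\ast_C P_2'\to P_1\ast_C P_2$$
which extends $f_1$ and $f_2$. Moreover, if $f_1$ is also a $D$-equivalence for some group $D$, then so is $f$.
\end{lemma}

\begin{proof}
Choose a set $R_i$ of representatives of $P_i'/C$ that contains $1$. Then $f_i(R_i)$ is a set of representatives of $P_i/C$ that contains $1$. Every element of $P_1'\ast_CP_2'$ can be written uniquely as $r_1\cdots r_mc$, with $c\in C$, $r_k\in R_{i_k}\setminus\{1\}$ and $i_k\neq i_{k+1}$. Set
$$f(r_1\cdots r_mc):=f_{i_1}(r_1)\cdots f_{i_m}(r_m)\,c.$$
By uniqueness of normal forms, $f$ is a bijection, and $f^{-1}$ is obtained in the same way from $f_1^{-1}$ and $f_2^{-1}$.

Fix $i\in\{1,2\}$. Every $g\in P_1'\ast_CP_2'$ can be written as $hp$, where $p\in P_i'$ and where $h=r_1\cdots r_m$ is either empty or satisfies $i_m\neq i$. The definition gives $f(hp')=f(h)f_i(p')$ for every $p'\in P_i'$. In particular, $f$ extends $f_i$, and
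\begin{equation}\label{eq:Local}
f(g)^{-1}f(gs)=f_i(p)^{-1}f_i(ps)\quad\text{for every } s\in P_i'.
\end{equation}
When $s$ belongs to a finite generating set of $P_i'$, the right-hand side takes only finitely many values, because $f_i$ is Lipschitz. So $f$ is Lipschitz, and the same holds for $f^{-1}$. Applying \eqref{eq:Local} with $i=1$ and $s\in C$ (resp.\ $s\in D$) shows that $f$ is a $C$-equivalence (resp.\ a $D$-equivalence).
\end{proof}

From now on, $J$ denotes Higman's group
$$\langle a_0,a_1,a_2,a_3\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2,\ i\in\Z/4\Z\rangle.$$
It has no non-trivial finite quotient. It is the amalgam of $\langle a_0,a_1,a_2\rangle$ and $\langle a_2,a_3,a_0\rangle$ over the free group $\langle a_0,a_2\rangle$ of rank two, and each factor is an amalgam of two copies of $\BS(1,2)$ over $\Z$. See \cite{Hig} or \cite[I.1.4]{Ser}. As amalgams of groups of type $F$ over subgroups of type $F$ are of type $F$, the group $J$ is of type $F$.

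Let $A:=J_1\ast J_2$ be the free product of two copies of $J$. Fix non-trivial elements $j_1\in J_1$ and $j_2\in J_2$, and set $w:=j_1j_2$.

\begin{lemma}\label{lem:Shear}
There exists a Lipschitz map $q:A\to\Z$ such that $q(1)=0$ and $q(gw)=q(g)+1$ for every $g\in A$.
\end{lemma}

\begin{proof}
We use one of Rolli's quasimorphisms \cite{Rol}. Let $\varphi(g)$ be the number of syllables equal to $j_1$ in the normal form of $g$, minus the number of syllables equal to $j_1^{-1}$. When we multiply two normal forms, the syllables that cancel have opposite contributions, and at most one further pair of syllables merges. Hence
$$|\varphi(gh)-\varphi(g)-\varphi(h)|\leq 3\quad\text{for all } g,h\in A.$$
In particular, $\varphi$ is Lipschitz. Also, $\varphi(w^k)=k$ for every $k\in\Z$. Choose a set $R$ of representatives of $A/\langle w\rangle$ that contains $1$, and set $q(rw^k):=\varphi(r)+k$ for $r\in R$ and $k\in\Z$. Then $|q-\varphi|\leq 3$, so $q$ is Lipschitz, and the two identities hold by construction.
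\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Twist}]
Let $\bar A$ be a second copy of $A$, with $\bar w$ corresponding to $w$. We amalgamate $A\times\langle u\rangle$ and $\bar A\times\langle\bar u\rangle$ over $\Z^2$ in two ways:
\begin{align*}
U'&:=\big\langle A\times\langle u\rangle,\ \bar A\times\langle\bar u\rangle \ \big|\ u=\bar u,\ w=\bar w\big\rangle,\\
U&:=\big\langle A\times\langle u\rangle,\ \bar A\times\langle\bar u\rangle \ \big|\ u=\bar u,\ wu=\bar w\big\rangle.
\end{align*}
Both groups are of type $F$ and contain $J$. Killing $A$ and $\bar A$ defines a retraction $U'\to\langle u\rangle$. In $U$, we have $u=w^{-1}\bar w$. So $U$ is generated by four copies of $J$, and it has no non-trivial finite quotient.

Let $\sigma$ be the bijection of $A\times\langle u\rangle$ defined by $\sigma(gu^k):=gu^{k+q(g)}$, where $q$ is given by Lemma~\ref{lem:Shear}. Because $q$ is Lipschitz, so are $\sigma$ and $\sigma^{-1}$. Moreover,
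$$\sigma(1)=1,\qquad \sigma(xu)=\sigma(x)u,\qquad \sigma(xw)=\sigma(x)wu$$
for every $x\in A\times\langle u\rangle$. Thus $\sigma$ is a $\Z^2$-equivalence, where $\Z^2$ is embedded in the source as it is for $U'$ and in the target as it is for $U$. Lemma~\ref{lem:Glue}, applied to $\sigma$ and to the identity of $\bar A\times\langle\bar u\rangle$, provides a $\langle u\rangle$-equivalence $U'\to U$.
\end{proof}

\section{Capping off a manifold}

We now attach the groups $U$ and $U'$ to the boundary of a manifold. Throughout the section, $n\geq 2$ is fixed.

\begin{definition}
A \emph{marked manifold} is a compact, connected, aspherical, smooth $(n+1)$-manifold $N$ whose boundary components $\partial_1N,\ldots,\partial_rN$ ($r\geq 1$) are aspherical and $\pi_1$-injective, together with a non-trivial element $s_j\in\pi_1(\partial_jN)$ for each $j$.
\end{definition}

Given a marked manifold, set $V:=\pi_1(N)$ and $B_j:=\pi_1(\partial_jN)$. We view $B_j$ as a subgroup of $V$ by choosing a path to the basepoint. Since $V$ is torsion-free, $s_j$ has infinite order, so we can define
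$$W_j:=\big(B_j\ast_{s_j=u}U\big)\times J^n\quad\text{and}\quad W_j':=\big(B_j\ast_{s_j=u}U'\big)\times J^n.$$
Let $L$ be the group obtained from $V$ by amalgamating $W_j$ along $B_j$ for $j=1,\ldots,r$. Define $L'$ in the same way with the groups $W_j'$. The role of the factor $J^n$ is to prevent the caps from creating small splittings.

\begin{prop}\label{prop:Cap}
For every marked manifold, the following assertions hold.
\begin{itemize}
\item[(a)] The groups $L$ and $L'$ are of type $F$ and satisfy $(A_n)$.
\item[(b)] There exists a $V$-equivalence $L'\to L$.
\item[(c)] If $s_1,\ldots,s_r$ normally generate $V$, then $L$ has no proper subgroup of finite index.
\item[(d)] Assume that $V$ fixes a vertex in every action on a tree in which each $B_j$ fixes a vertex. If $L$ splits over $E$, then $E$ contains a non-abelian free group or a conjugate of some $B_j$.
\item[(e)] Assume that a connected double cover $\hat N$ of $N$ contains in its interior a smoothly embedded $\pi_1$-injective $n$-torus $Z$, which separates $\hat N$ into two parts that both meet $\partial\hat N$. Then an index-two subgroup of $L'$ splits as an amalgamated product over $\pi_1(Z)\simeq\Z^n$.
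\end{itemize}
\end{prop}

\begin{proof}
\emph{(a)} Each $W_j$ is of type $F$. Using a mapping cylinder, choose a finite classifying space $X_j$ for $W_j$ that contains $\partial_jN$ as a subcomplex, in such a way that the inclusion induces $B_j\hookrightarrow W_j$. Let $X$ be the complex obtained by gluing each $X_j$ to $N$ along $\partial_jN$. It is a graph of aspherical spaces with $\pi_1$-injective edge maps, hence a finite classifying space for $L$.

The group $W_j$ is a direct product of $n+1$ infinite groups of type $F$. Since $\HH^0(P;\F P)=0$ for every infinite group $P$, the K\"unneth formula gives $\HH^i(W_j;\F W_j)=0$ for $i\leq n$. Next, the universal cover $\widetilde N$ is a contractible $(n+1)$-manifold, so Poincar\'e--Lefschetz duality gives
$$\HH^i(N,\partial N;\F V)\simeq\HH^i_c(\widetilde N,\partial\widetilde N;\F)\simeq\HH_{n+1-i}(\widetilde N;\F)=0\quad\text{for } i\leq n.$$
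The module $\F L$ is free over $\F W_j$ and over $\F V$, and the cohomology of a finite complex commutes with direct sums of coefficients. So both vanishing statements remain true with coefficients in $\F L$. By excision, we have an exact sequence
$$\HH^i(N,\partial N;\F L)\to\HH^i(X;\F L)\to\bigoplus_{j=1}^r\HH^i(X_j;\F L),$$
which shows that $L$ satisfies $(A_n)$. The same argument applies to $L'$. We denote by $X'$ and $X_j'$ the corresponding complexes.

\medskip\noindent
\emph{(b)} Apply Lemma~\ref{lem:Glue} to the identity of $B_j$ and to the $\langle u\rangle$-equivalence of Proposition~\ref{prop:Twist}. We get a $B_j$-equivalence $B_j\ast_{s_j=u}U'\to B_j\ast_{s_j=u}U$. Its product with the identity of $J^n$ is a $B_j$-equivalence $W_j'\to W_j$. Now start from the identity of $V$ and attach the caps one at a time. At each step, the map already constructed is a $V$-equivalence, hence a $B_j$-equivalence, and Lemma~\ref{lem:Glue} extends it to a $V$-equivalence defined on the next amalgam.

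\medskip\noindent
\emph{(c)} A morphism from $L$ to a finite group kills the copies of $U$ and $J^n$ in each $W_j$. So it kills each $s_j$, and therefore $V$. These subgroups generate $L$, so the morphism is trivial.

\medskip\noindent
\emph{(d)} Assume that $E$ contains no non-abelian free group, and let $L$ act on the Bass--Serre tree of the splitting. By Lemma~\ref{lem:Product}, each $W_j$ fixes a vertex $p_j$. In particular each $B_j$ fixes a vertex, so $V$ fixes a vertex $p$. Since $L$ has no global fixed vertex, $p_j\neq p$ for some $j$. Then $B_j$ fixes the segment $[p,p_j]$ pointwise, so it is conjugate into $E$.

\medskip\noindent
\emph{(e)} The retraction $U'\to\langle u\rangle$ induces a retraction $W_j'\to B_j$ for each $j$, and these combine into a retraction $\rho:L'\to V$. Let $G:=\rho^{-1}(\pi_1(\hat N))$, and let $\hat X\to X'$ be the corresponding double cover. The preimage of $N$ in $\hat X$ is $\hat N$. Because $\rho(W_j')=\rho(B_j)$, the preimage of $X_j'$ is connected if and only if the preimage of $\partial_jN$ is connected. Consequently, $\hat X$ is obtained from $\hat N$ by attaching one connected complex to each boundary component, these complexes being pairwise disjoint.

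It follows that $Z$ separates $\hat X$ into two connected pieces $Y_1$ and $Y_2$. As $\pi_1(Z)$ injects into $G$, van Kampen's theorem yields
$$G=\pi_1(Y_1)\ast_{\pi_1(Z)}\pi_1(Y_2).$$
Each $Y_i$ contains a component of the preimage of some $X_j'$, whose fundamental group injects into $G$ and has finite index in $W_j'$. So $\pi_1(Y_i)$ is not abelian, and it contains $\pi_1(Z)$ properly.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

It remains to find marked manifolds to which every item of Proposition~\ref{prop:Cap} applies.

\begin{lemma}\label{lem:Manifold}
For every $n\geq 2$, there exists a marked $(n+1)$-manifold that satisfies the assumptions of items (c), (d) and (e) of Proposition~\ref{prop:Cap}, and whose boundary groups $B_j$ are all non-abelian. If $n\geq 3$, they can all be chosen of exponential growth.
\end{lemma}

\begin{proof}
For $n=2$, let $N$ be the product of the Klein bottle with $[0,1]$. Then
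$$V=B_1=B_2=\langle s_1,s_2\mid s_1^2=s_2^2\rangle,$$
and we mark $B_j$ with $s_j$. The assumptions of (c) and (d) clearly hold. For (e), take $\hat N=\mathbb{T}^2\times[0,1]$ and $Z=\mathbb{T}^2\times\{1/2\}$.

\medskip
From now on, assume that $n\geq 3$. Let $M$ be the companion matrix of the polynomial $t^{n-1}-t-1$, acting on $K:=\Z^{n-1}$. This polynomial takes the value $-1$ at $0$ and at $1$, and it is positive at $2$. Therefore, both $M$ and $M-I$ belong to $\mathrm{GL}_{n-1}(\Z)$, and $M$ has a real eigenvalue $>1$.

Let $\Sigma$ be a pair of pants. Write $\pi_1(\Sigma)=\langle x,y\rangle$, where $x$, $y$ and $(xy)^{-1}$ represent the three boundary curves with their boundary orientations. Define $\chi:\pi_1(\Sigma)\to\Z$ by $\chi(x)=\chi(y)=1$. Let $N$ be the $\mathbb{T}^{n-1}$-bundle over $\Sigma$ with monodromy $g\mapsto M^{\chi(g)}$. It is aspherical, its three boundary components are aspherical and $\pi_1$-injective, and
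$$V=K\rtimes\langle x,y\rangle,\qquad B_1=K\rtimes\langle x\rangle,\qquad B_2=K\rtimes\langle y\rangle,\qquad B_3=K\rtimes\langle xy\rangle.$$
We mark the boundary with $s_1:=x$, $s_2:=y$ and $s_3:=xy$. Each $s_j$ acts on $K$ as $M$ or $M^2$, hence with an eigenvalue $>1$. So the polycyclic group $B_j$ is not virtually nilpotent, and it has exponential growth by \cite{Wol}.

The quotient of $V$ by the normal closure of $x$ and $y$ is $K/(M-I)K$, which is trivial. This is the assumption of (c).

The group $V$ is generated by $x$, $y$ and a basis of $K$. Each of these generators, and each product of two of them, is conjugate into $B_1$, $B_2$ or $B_3$. So the assumption of (d) follows from Lemma~\ref{lem:Serre}.

Finally, let $\hat\Sigma\to\Sigma$ be the double cover defined by $\chi$ modulo $2$, and let $\hat N$ be the pull-back of $N$ to $\hat\Sigma$. The curves $x$ and $y$ have connected preimages, while $(xy)^{-1}$ has two lifts. So $\hat\Sigma$ has four boundary curves, on which $\chi$ takes the values $2,2,-2,-2$. Its Euler characteristic is $-2$, so it is a four-holed sphere. Choose a simple closed curve $c$ that cuts $\hat\Sigma$ into two pairs of pants, each containing one boundary curve of value $2$ and one of value $-2$. Up to sign, $c$ is homologous to the sum of two such curves, hence $\chi(c)=0$. The monodromy along $c$ is therefore trivial, and the preimage $Z\subset\hat N$ of $c$ is an $n$-torus. It is $\pi_1$-injective because $c$ is essential, and it separates $\hat N$ into two parts that both meet the boundary. This is the assumption of (e).
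\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $L$ and $L'$ be the groups associated to the marked manifold of Lemma~\ref{lem:Manifold}. Let $G\leq L'$ be the index-two subgroup given by Proposition~\ref{prop:Cap}(e), so that (i) holds. By Proposition~\ref{prop:Cap}(a) and (b), $G$ and $L$ are quasi-isometric and of type $F$. Assertion (iv) follows from Propositions~\ref{prop:Cap}(a) and~\ref{prop:Cohom}.

Assume that $L$ virtually splits over a subgroup $E$. By Proposition~\ref{prop:Cap}(c), the only finite-index subgroup of $L$ is $L$ itself. So $L$ splits over $E$, and Proposition~\ref{prop:Cap}(d) shows that $E$ contains a free group of rank two or a conjugate of some $B_j$. These groups are non-abelian, and they have exponential growth if $n\geq 3$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Sep}]
Keep the notation above, and set $C:=\pi_1(Z)\leq V$. Since $G$ splits over $C$, the subgroup $C$ coarsely separates $G$, and coarse separation is preserved by quasi-isometries (see for instance \cite[Section~1]{Mar}). So $C$ coarsely separates $L'$. The $V$-equivalence $L'\to L$ is the identity on $C$, so $C$ also coarsely separates $L$.
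\end{proof}

\section{Proof of Theorem~\ref{thm:BS}}

The quasi-isometry comes from the following result.

\begin{thm}[{\cite[Theorem 0.1]{Why}}]\label{thm:Whyte}
The fundamental group of a finite graph of infinite cyclic groups either is virtually the product of a free group with $\Z$, or is isomorphic to a solvable Baumslag--Solitar group, or is quasi-isometric to $\BS(2,3)$.
\end{thm}

Let $T$ be the Bass--Serre tree of $\BS(3,5)$, and let $\Gamma\leq\BS(3,5)$ be a subgroup of finite index. We write $\Gamma_v$ and $\Gamma_\varepsilon$ for the stabilisers in $\Gamma$ of a vertex $v$ and of an edge $\varepsilon$ of $T$. We first describe how they act.

\begin{lemma}\label{lem:BSAction}
For every vertex $v$, the group $\Gamma_v$ is infinite cyclic, and a generator $a_v$ permutes the eight edges at $v$ as the product of a $3$-cycle and a disjoint $5$-cycle. For every edge $\varepsilon$, let $T_\varepsilon$ denote the subtree fixed by $\Gamma_\varepsilon$. Then:
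\begin{itemize}
\item two edges of $T_\varepsilon$ with a common endpoint $v$ lie in the same $\Gamma_v$-orbit;
\item every edge of $T_\varepsilon$ lies in the $\Gamma$-orbit of $\varepsilon$ and has stabiliser $\Gamma_\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The stabiliser of $v$ in $\BS(3,5)$ is generated by a conjugate $a'$ of $a$, which acts on the edges at $v$ as the product of a $3$-cycle and a disjoint $5$-cycle. In a finite quotient of $\BS(3,5)$, the elements $a^3$ and $a^5$ have the same order, so the order of $a$ is prime to $15$. Applying this to the quotient by the normal core of $\Gamma$, we find that $\Gamma_v$ is generated by a power of $a'$ whose exponent is prime to $15$. This proves the first assertion.

Let $\varepsilon_1$ be an edge at $v$, and let $p\in\{3,5\}$ be the size of its $\Gamma_v$-orbit. Then $\Gamma_{\varepsilon_1}=\langle a_v^p\rangle$. The edges at $v$ fixed by this group are exactly those in the $\Gamma_v$-orbit of $\varepsilon_1$, and they all have the same stabiliser. The two remaining assertions follow by induction on the distance to $\varepsilon$ in $T_\varepsilon$.
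\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
Set $\Lambda:=\langle a,t,z\mid ta^3t^{-1}=a^5,\ [a,z]=1\rangle$. Both $\BS(3,5)$ and $\Lambda$ are fundamental groups of finite graphs of infinite cyclic groups. Both contain non-abelian free subgroups and a distorted cyclic subgroup, so they are quasi-isometric by Theorem~\ref{thm:Whyte}. Adjoining a square root as in \cite[Lemma~5.2]{BGTb}, we obtain the non-trivial splitting
$$\Lambda=\Big(\BS(3,5)\ast_{\langle a\rangle}\langle a,z^2\rangle\Big)\ast_{\langle a,z^2\rangle}\langle a,z\rangle$$
over $\langle a,z^2\rangle\simeq\Z^2$.

Now assume, for a contradiction, that a finite-index subgroup $\Gamma\leq\BS(3,5)$ splits over a virtually $\Z^2$ subgroup. Let $S$ be the Bass--Serre tree of this splitting.

\begin{claim}\label{claim:Line}
Let $E$ be the stabiliser of an edge of $S$. There is a line in $T$ that is fixed pointwise by every element of $E$ which is elliptic in $T$.
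\end{claim}

Let $E_0\simeq\Z^2$ be a normal subgroup of finite index in $E$. It is not cyclic, so it fixes no vertex of $T$. By Lemma~\ref{lem:Serre}, it contains a hyperbolic element. The axis $\ell$ of this element is the only $E_0$-invariant line, so it is $E$-invariant. An elliptic element of $E$ fixes a vertex of $\ell$. By Lemma~\ref{lem:BSAction}, it permutes the edges at this vertex with odd order, so it cannot reverse $\ell$. This proves Claim~\ref{claim:Line}.

\begin{claim}\label{claim:Vertex}
For every vertex $v$ of $T$, the group $\Gamma_v$ fixes exactly one vertex of $S$.
\end{claim}

Because $T$ is locally finite, every conjugate of $a_v$ in $\Gamma$ has a non-trivial power in $\langle a_v\rangle$. So, if $a_v$ were hyperbolic in $S$, its axis would be $\Gamma$-invariant. Then $\Gamma$ would be an extension of a virtually abelian group by a subgroup of the infinite dihedral group, whereas it contains a non-abelian free group. Thus $\Gamma_v$ fixes a vertex of $S$. It fixes no edge of $T$, so by Claim~\ref{claim:Line} it fixes no edge of $S$. This proves Claim~\ref{claim:Vertex}.

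\medskip
Let $\phi(v)$ be the vertex of $S$ fixed by $\Gamma_v$. Extending linearly over the edges, we get a $\Gamma$-equivariant map $\phi:T\to S$. It is not constant, since $\Gamma$ fixes no vertex of $S$. So we can fix an edge $\varepsilon$ of $T$ whose image contains an edge $e$ of $S$.

\begin{claim}\label{claim:Inj}
The map $\phi$ is injective on $T_\varepsilon$.
\end{claim}

The edges of $T_\varepsilon$ are translates of $\varepsilon$, so none of them is collapsed. It therefore suffices to show that $\phi$ does not fold two distinct edges of $T_\varepsilon$ at a common endpoint $v$. By Lemma~\ref{lem:BSAction}, two such edges can be written as $\varepsilon_1$ and $a_v^k\varepsilon_1$, where $\Gamma_{\varepsilon_1}=\langle a_v^p\rangle$ with $p\in\{3,5\}$ and where $p$ does not divide $k$. If their images start with the same edge $e'$ at $\phi(v)$, then both $a_v^k$ and $a_v^p$ fix $e'$. Hence $a_v$ fixes $e'$, contradicting Claim~\ref{claim:Vertex}. This proves Claim~\ref{claim:Inj}.

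\medskip
Let $E$ be the stabiliser of $e$, let $\ell$ be the line given by Claim~\ref{claim:Line}, and let $g\in E$. The images of $\varepsilon$ and $g\varepsilon$ both contain $e$, so $\Gamma_\varepsilon$ and $\Gamma_{g\varepsilon}$ are contained in $E$. These two groups are elliptic in $T$, so they fix $\ell$ pointwise. By Lemma~\ref{lem:BSAction}, each of them coincides with the stabiliser of any edge of $\ell$. Thus $\Gamma_{g\varepsilon}=\Gamma_\varepsilon$, and $g\varepsilon$ is an edge of $T_\varepsilon$. Claim~\ref{claim:Inj} then forces $g\varepsilon=\varepsilon$. We have shown that $E$ is contained in the cyclic group $\Gamma_\varepsilon$, which is the desired contradiction.
\end{proof}

\end{document}
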